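\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\U}{\mathcal{U}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title{Conformal Blocks of Rational Vertex Algebras\\ in Arbitrary Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
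A vertex algebra $V$ and $n$ modules over it determine a sheaf of coinvariants on the moduli stack $\Mbar_{g,n}$ of stable pointed curves, whose dual is the sheaf of conformal blocks. A basic theorem of the subject says that for a rational, $C_2$-cofinite vertex operator algebra of CFT type over $\mathbb{C}$, these sheaves are vector bundles. It is due to Tsuchiya, Ueno and Yamada \cite{TUY} for affine Lie algebras, to Nagatomo and Tsuchiya \cite{NT} in genus zero, and to Damiolini, Gibney and Tarasca \cite{DGT2} in general. As organized in \cite{DGK}, the proof has three steps:
\begin{enumerate}
\item The sheaf is coherent.
\item The dimension of its fibers does not change when a node is smoothed.
\item It is locally free over the locus of smooth curves, because the Virasoro algebra provides a projectively flat connection \cite{DGT1}.
\end{enumerate}

Griffin \cite{Gr} has constructed sheaves of coinvariants over any algebraically closed field, for vertex algebras with an action of the group $\Aut\mathcal{O}$ of changes of coordinate. He carries out the first two steps, and asks whether the sheaves are again vector bundles \cite[Introduction, first problem]{Gr}. In characteristic $p$ the third step breaks down, since a coherent sheaf with a flat connection need not be locally free: $k[x]/(x^p)$ is an example. Nor is the question only about reductions of complex theories. Besides examples such as the Ising model \cite{DR}, there are rational quotients of the Heisenberg algebra which exist only in characteristic $p$ \cite{LM}.

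In this paper we answer Griffin's question affirmatively, in every genus and every characteristic (Theorem \ref{main}). No conformal vector or invariant bilinear form is assumed. We also prove that over smooth curves the resulting bundles carry a canonical projective stratification, that is, a projective connection together with all of its divided powers (Theorem \ref{strat}). The closest earlier construction we know in characteristic $p$ is the Hitchin connection of \cite{BBMP}, an ordinary projective connection on nonabelian theta functions. Finally, we show that without rationality the dimension of coinvariants can jump at supersingular elliptic curves, even for a $C_2$-cofinite algebra (Proposition \ref{jump}).

The method is to let rationality take the place of the Virasoro algebra. An infinitesimal deformation of a smooth pointed curve is obtained by regluing the disks at the marked points along automorphisms of the punctured disks. This is the Virasoro uniformization of \cite{Ko,BS,ADKP}. Such an automorphism transports a $V$-module to a new one. For the universal automorphism the new module is graded and bounded below, so rationality forces it to be isomorphic to the old one. This produces, to all orders, the operators that one would get in characteristic zero by exponentiating Virasoro modes. It is an algebraic counterpart of the fact that diffeomorphisms of the circle act projectively on positive energy representations of loop groups \cite[Ch.~13]{PS}.

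Section \ref{conv} contains the definitions. In section \ref{coord}, we construct the operators just described. In section \ref{coinv}, we prove local freeness and give the non-rational example. The results of \cite{Gr} that we need are collected in Theorem \ref{griffin}. In section \ref{secstrat}, we construct the stratification. The main point there is that the formal group of automorphisms of an affine curve has no nontrivial finite-dimensional representations.

\section{Notation and Conventions}\label{conv}
We fix an algebraically closed field $k$ of characteristic $p\geq 0$. Rings are commutative $k$-algebras, and unmarked tensor products are over $k$. The divided derivatives $\partial^{(i)}$ are defined by $f(z+t)=\sum_i t^i\partial^{(i)}f(z)$.

Let $V=\bigoplus_{d\geq 0}V_d$ be a graded vertex algebra over $k$. A $V$-module is a vector space $W$ with fields $Y(v,z)=\sum_n v_{(n)}z^{-n-1}:W\to W((z))$, linear in $v$, which satisfy $Y(\vac,z)=1$ and the Jacobi identity. We use the latter in the following form (cf.\ \cite[\S 3.2]{FBZ}). Put
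\[ W\{z,w\}=W[[z,w]][z^{-1},w^{-1},(z-w)^{-1}]. \]
Then for $u,v\in V$ and $m\in W$ there must be an element $F_{u,v}\in W\{z,w\}$ whose expansions in $W((z))((w))$, in $W((w))((z))$ and, with $z=w+t$, in $W((w))((t))$ are
\begin{equation}\label{three}
Y(u,z)Y(v,w)m,\qquad Y(v,w)Y(u,z)m,\qquad Y(Y(u,t)v,w)m .
\end{equation}
The equivalence with the usual form uses only the three-term delta function identity. That identity has integer coefficients, so the equivalence holds in every characteristic.

A module is \emph{admissible} if it is given a $\mathbb{Z}$-grading, bounded below, for which $v_{(n)}$ has degree $\deg v-n-1$. We write $M[d]$ for a shift of the grading. The algebra $V$ is \emph{rational} if every admissible module is a direct sum of simple admissible modules, and the simple ones have finite-dimensional graded pieces. It is of \emph{CFT type} if $V_0=k\vac$. It is \emph{$C_2$-cofinite} if the vectors $u_{(-n)}v$ with $n\geq 2$ span a subspace of finite codimension.

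Let $G=\Aut\mathcal{O}$. Its points over a ring $B$ are the series $\rho\in tB[[t]]$ with $\rho'(0)$ invertible, and the group law is composition. For such a series put
\[ \rho_t(s)=\rho(t+s)-\rho(t)\in G(B[[t]]). \]
Throughout, $V$ is equipped with an \emph{action of $G$}. This means a representation $\U$ of the group scheme $G$ on $V$, fixing $\vac$, such that $\U(at)=a^d$ on $V_d$ and Huang's formula \cite{H}, \cite[Ch.~6]{FBZ} holds:
\begin{equation}\label{huang}
\U(\rho)\,Y(u,t)v=Y\big(\U(\rho_t)u,\rho(t)\big)\,\U(\rho)v .
\end{equation}
Here $\U(\rho\circ\rho')=\U(\rho)\U(\rho')$; some authors use the opposite convention. In characteristic zero, such an action amounts to a quasi-conformal structure.

\section{Infinitesimal Changes of Coordinate}\label{coord}
\subsection{Transport of Modules}
Let $R$ be a ring, $I\subset R$ a nilpotent ideal, and $\alpha\in z+I((z))$. Note that $\alpha$ may have a pole. For an $R$-module $W$ and $f\in W((z))$, define substitution by the finite sum
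\[ f(\alpha(z))=\sum_{i\geq 0}(\alpha-z)^i\,\partial^{(i)}f(z). \]
This operation is continuous, and for $W=R$ it is a ring automorphism. It preserves residues:
\begin{equation}\label{res}
\Res_z f(\alpha(z))\,\alpha'(z)=\Res_z f(z).
\end{equation}
Indeed, by continuity it suffices to take $f=z^n$. We may then treat the coefficients of $\alpha-z$ as variables in a truncated polynomial ring over $\mathbb{Z}$, and pass to $\mathbb{Q}$. There $\alpha^n\alpha'$ is a derivative if $n\neq -1$, and $\alpha'/\alpha-1/z$ is the derivative of $\log(\alpha/z)$.

As before, we put $\alpha_z(t)=\alpha(z+t)-\alpha(z)$. This is an element of $G(R((z)))$.

\begin{defn}
Let $M$ be a $V$-module. The transport $M^\alpha$ of $M$ along $\alpha$ is the $R$-module $M\otimes R$ with the fields
\[ Y^\alpha(v,z)=Y\big(\U(\alpha_z)v,\alpha(z)\big). \]
Explicitly, if $\U(\alpha_z)v=\sum_b v_b\otimes e_b(z)$, then $Y^\alpha(v,z)=\sum_b e_b(z)\,Y(v_b,\alpha(z))$.
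\end{defn}

Transport commutes with extension of the ring $R$, and $Y^\alpha\equiv Y$ modulo $I$. The chain rule $(\alpha\circ\beta)_z=\alpha_{\beta(z)}\circ\beta_z$ gives
\begin{equation}\label{comp}
(Y^\alpha)^\beta=Y^{\alpha\circ\beta}.
\end{equation}

\begin{lemma}\label{transport}
$M^\alpha$ is a $V$-module.
\end{lemma}
\begin{proof}
The vacuum axiom is clear. Fix $u,v\in V$ and $m\in W=M\otimes R$, and write
\[ \U(\alpha_z)u=\sum_a u_a\otimes f_a(z),\qquad \U(\alpha_w)v=\sum_b v_b\otimes e_b(w). \]
The space $W\{z,w\}$ is a module over $R((z))$ and $R((w))$, and is stable under divided derivatives. We can therefore substitute $\alpha$ in both variables by the finite Taylor formula, and form
\[ F=\sum_{a,b}f_a(z)\,e_b(w)\,F_{u_a,v_b}\big(\alpha(z),\alpha(w)\big)\in W\{z,w\}. \]
The expansion maps commute with Taylor's formula. Hence the first two expansions of $F$ are $Y^\alpha(u,z)Y^\alpha(v,w)m$ and $Y^\alpha(v,w)Y^\alpha(u,z)m$.

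In the variables $w$ and $t=z-w$, the substitution reads $w\mapsto\alpha(w)$, $t\mapsto\alpha_w(t)$. So the third expansion of $F$ is
\[ \sum_{a,b}f_a(w+t)\,e_b(w)\,Y\Big(Y\big(u_a,\alpha_w(t)\big)v_b,\ \alpha(w)\Big)m . \]
Apply (\ref{huang}) with $B=R((w))$ and $\rho=\alpha_w$. The series $\rho_t$ is the image of $\alpha_z$ under the homomorphism $R((z))\to B[[t]]$, $z\mapsto w+t$. Thus $\U(\rho_t)u=\sum_a u_a\otimes f_a(w+t)$, and the sum above equals
\[ Y\big(\U(\alpha_w)Y(u,t)v,\ \alpha(w)\big)m=Y^\alpha(Y(u,t)v,w)m . \]
This verifies (\ref{three}).
\end{proof}

\subsection{Rigid Modules}
\begin{defn}
An admissible module $M$ is rigid if, for every $d\in\mathbb{Z}$, every exact sequence of graded $V$-modules $0\to M[d]\to E\to M\to 0$ splits.
\end{defn}

If $V$ is rational, then every admissible module is rigid. Indeed, $E$ is semisimple, so the sequence splits if we ignore the gradings. The degree zero component of a splitting is again a splitting.

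\begin{propn}\label{phi}
Let $M$ be rigid, let $I\subset R$ be a nilpotent ideal, and let $\alpha\in z+I((z))$. There is an $R$-linear automorphism $\Phi_\alpha$ of $M\otimes R$, congruent to the identity modulo $I$, such that
\begin{equation}\label{inter}
\Phi_\alpha\,Y(v,z)=Y\big(\U(\alpha_z)v,\alpha(z)\big)\,\Phi_\alpha\qquad\mbox{for all }v\in V .
\end{equation}
\end{propn}
\begin{proof}
For $N$ large, $\alpha$ is obtained by extension of scalars from the series
\[ z+\sum_{j\geq -N}\epsilon_jz^{j+1}\qquad\mbox{over}\qquad k[\epsilon_j : j\geq -N]/\m^N, \]
where $\m$ is the ideal generated by all the $\epsilon_j$. So we may assume that $\alpha$ and $R$ are these. Grade $R$ by $\deg\epsilon_j=j$. A nonzero monomial has fewer than $N$ factors, each of degree at least $-N$. Hence only finitely many monomials have degree below any given bound.

We claim that the total grading on $M\otimes R$ makes $M^\alpha$ admissible. Give $z$ degree $-1$, so that $Y(v,z)$ is homogeneous of degree $\deg v$ and $\alpha$ is homogeneous of degree $-1$. For $\rho=\sum_i a_it^i$, compare $\U(\rho)$ with $\U(c^{-1}\rho(ct))$. This shows that the matrix coefficients of $\U(\rho)$ from $V_d$ to $V_e$ are homogeneous of degree $d-e$, where $\deg a_i=i-1$. For $\rho=\alpha_z$, the coefficient $a_i=\partial^{(i)}\alpha$ does have degree $i-1$. Therefore $Y^\alpha(v,z)$ is homogeneous of degree $\deg v$, which proves the claim.

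Put $E_j=M^\alpha/\m^jM^\alpha$, so that $E_1=M$ and $E_N=M^\alpha$. Since $Y^\alpha\equiv Y$ modulo $\m$, the kernel $K_j$ of $E_{j+1}\to E_j$ is the module $M\otimes\m^j/\m^{j+1}$, with $V$ acting on the first factor. This is a direct sum of shifts of $M$, and only finitely many of them are nonzero in any given degree.

It follows that any graded extension $0\to K_j\to E\to M\to 0$ splits. By rigidity, the projection of $K_j$ to each summand extends to $E$. By the finiteness just noted, these extensions assemble into a retraction $E\to K_j$. Consequently every graded homomorphism $M\to E_j$ lifts to $E_{j+1}$.

Starting from the identity of $M$, we obtain a graded homomorphism $M\to M^\alpha$. Its $R$-linear extension $\Phi_\alpha$ satisfies (\ref{inter}). It is the identity modulo a nilpotent ideal, and so it is invertible.
\end{proof}

\begin{lemma}\label{unique}
Suppose in addition that $M$ is simple, with finite-dimensional graded pieces. Then an $R$-linear automorphism satisfying (\ref{inter}) is unique up to a factor in $R^\times$. Up to such a factor, $\Phi_\alpha\Phi_\beta=\Phi_{\alpha\circ\beta}$.
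\end{lemma}
\begin{proof}
The homogeneous components of an endomorphism of $M$ are endomorphisms. Those of nonzero degree cannot be bijective, so they vanish. The one of degree zero has an eigenvalue, so it is a scalar. Thus $\End_V(M)=k$. Choosing a basis of $R$, we see that every $V$-linear map $M\to M\otimes R$ is multiplication by an element of $R$. This gives uniqueness, and the last assertion follows from (\ref{comp}).
\end{proof}

\begin{cor}\label{Gaction}
Let $M$ be as in Lemma \ref{unique}. Then the action of $\mathbb{G}_m$ given by the grading extends to a representation of $G$ on $M$ which satisfies (\ref{inter}) for all $\alpha\in G(R)$.
\end{cor}
\begin{proof}
We have $G=\mathbb{G}_m\ltimes G_+$, where $G_+$ is the spectrum of the positively graded ring $B=k[\epsilon_1,\epsilon_2,\ldots]$. For the universal element of $G_+$ over $B/\m^N$, the proof of Proposition \ref{phi} gives an operator $\Phi$ of degree zero which is the identity modulo $\m$. It is unique by Lemma \ref{unique}, because $B_0=k$.

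In each degree, $M\otimes B$ agrees with $M\otimes B/\m^N$ for large $N$. So these operators define a graded map $M\to M\otimes B$ satisfying (\ref{inter}). The same uniqueness over $B\otimes B$ shows that it is an action of $G_+$. It is compatible with $\mathbb{G}_m$ because it is graded.
\end{proof}

\section{Coinvariants}\label{coinv}
\subsection{Smooth Curves}
Fix admissible modules $M^1,\ldots,M^n$ with $n\geq 1$, and put $M^\bullet=M^1\otimes\cdots\otimes M^n$. By a \emph{smooth family} $X$ over a ring $R$ we mean a smooth proper curve $C$ over $R$ with geometrically connected fibers, together with disjoint sections $P_1,\ldots,P_n$ and a formal coordinate at each section. The complement $C^\circ=\Spec A$ of the sections is affine. Expansion at $P_i$ gives a homomorphism
\[ \iota_i:A\to R((z)). \]

Let $\mathcal{V}$ be the sheaf on $C$ associated with $V$ and the $G$-torsor of formal coordinates. Thus a formal coordinate $t$ at a point $x\in C(B)$ gives an isomorphism $x^*\mathcal{V}\simeq V\otimes B$, written $\sigma\mapsto\sigma^t$, and
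\begin{equation}\label{transition}
\sigma^{\rho(t)}=\U(\rho)\sigma^t .
\end{equation}
Call an $R$-algebra homomorphism $\iota:A\to R((z))$ a \emph{loop} if it induces an isomorphism $\iota^*\omega_{C/R}\simeq R((z))\,dz$. The $\iota_i$ are loops. A loop is a point of $C(R((z)))$, and it comes with a formal coordinate: the one in which each $a\in A$ has the expansion $\iota(a)(z+t)$. So a section $\sigma\in\Gamma(C^\circ,\mathcal{V}\otimes_{\mathcal{O}_C}\omega_{C/R})$ has an expansion $\sigma_\iota(z)\,dz$, with $\sigma_\iota\in V\otimes R((z))$. For any module $M$, it acts on $M\otimes R$ by
\[ \sigma[\iota]=\Res_z Y(\sigma_\iota(z),z). \]

\begin{defn}
The module of coinvariants $\VV(X)$ is the quotient of $M^\bullet\otimes R$ by the images of the operators $\sum_i\sigma[\iota_i]$, where $\sigma[\iota_i]$ acts on the $i$-th factor.
\end{defn}

This is the usual definition \cite{FBZ,DGT1,Gr}. One often passes first to the chiral Lie algebra by dividing out total derivatives, but these act by zero. Since $C^\circ$ is affine and tensor products are right exact, $\VV(X)$ commutes with every base change $R\to R'$.

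\begin{lemma}\label{conj}
Let $\iota$ and $\iota'$ be loops with $\iota'(a)(z)=\iota(a)(\alpha(z))$, where either $\alpha\in z+I((z))$ with $I$ nilpotent, or $\alpha\in G(R)$. If $\Phi_\alpha$ satisfies (\ref{inter}), then $\Phi_\alpha\,\sigma[\iota']=\sigma[\iota]\,\Phi_\alpha$.
\end{lemma}
\begin{proof}
The substitution $z\mapsto\alpha(z)$ carries the point $\iota$ to the point $\iota'$. It carries the coordinate at $\iota$ to the coordinate $t$ in which $a$ expands as $\iota(a)(\alpha(z)+t)$. In the coordinate $t'$ attached to $\iota'$, the same function expands as $\iota(a)(\alpha(z+t'))$. Hence $t=\alpha_z(t')$, and (\ref{transition}) gives
\[ \U(\alpha_z)\,\sigma_{\iota'}(z)=\sigma_\iota(\alpha(z))\,\alpha'(z). \]
Using (\ref{inter}) and then (\ref{res}), we obtain
\[ \Phi_\alpha\,\sigma[\iota']=\Res_z Y\big(\sigma_\iota(\alpha(z)),\alpha(z)\big)\,\alpha'(z)\,\Phi_\alpha=\sigma[\iota]\,\Phi_\alpha . \qedhere\]
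\end{proof}

\subsection{Infinitesimal Invariance}
The following theorem needs no finiteness assumption on $V$.

\begin{thm}\label{invariance}
Let $M^1,\ldots,M^n$ be rigid. Let $X$ and $X'$ be smooth families over $R$ which are identified modulo a nilpotent ideal $I$. Then $\VV(X')\simeq\VV(X)$ as $R$-modules.
\end{thm}
\begin{proof}
Since $A$ is smooth over $R$, the identification $A/IA=A'/IA'$ lifts to a homomorphism $h:A\to A'$. It is an isomorphism, because $A'$ is flat over $R$ and $I$ is nilpotent. The sheaves $\mathcal{V}$ and $\omega$ are intrinsic to a smooth curve, so $h$ identifies their sections over the two affine curves.

The loops $\iota_i$ and $\iota_i'\circ h$ agree modulo the nilpotent ideal $I((z))$. So the second lies in the formal neighborhood of the first, and is given by a unique value $\delta_i\in I((z))$ of the formal coordinate. In other words,
\[ \iota_i'(h(a))(z)=\iota_i(a)(\alpha_i(z)),\qquad \alpha_i=z+\delta_i . \]
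Let $\Phi_{\alpha_i}$ be the automorphism of $M^i\otimes R$ given by Proposition \ref{phi}. By Lemma \ref{conj}, the automorphism $\Phi_{\alpha_1}\otimes_R\cdots\otimes_R\Phi_{\alpha_n}$ conjugates the operators defining $\VV(X')$ into those defining $\VV(X)$. It therefore induces an isomorphism
\begin{equation}\label{tau}
\tau_h:\VV(X')\to\VV(X). \qedhere
\end{equation}
\end{proof}

\begin{cor}\label{smoothfree}
Let $M^1,\ldots,M^n$ be rigid, and let $X$ be a smooth family over a finitely generated $k$-algebra $B$. If $\VV(X)$ is finitely generated, then it is locally free.
\end{cor}
\begin{proof}
Let $\mathfrak{n}\subset B$ be a maximal ideal, let $X_0$ be the fiber there, and put $d=\dim\VV(X_0)$. Choose a surjection $B_{\mathfrak{n}}^d\to\VV(X)_{\mathfrak{n}}$. Over $R=B/\mathfrak{n}^j$, the family $X$ agrees with the constant family $X_0\otimes R$ modulo a nilpotent ideal. By Theorem \ref{invariance}, $\VV(X)\otimes_BR$ is free of rank $d$. So our surjection is bijective modulo $\mathfrak{n}^j$ for every $j$, and its kernel vanishes by Krull's intersection theorem.
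\end{proof}

\subsection{Stable Curves}
In \cite{Gr}, the definition of $\VV$ is extended to families of stable pointed curves with coordinates, compatibly with base change. Sections still act through their expansions at the marked points, which are smooth. Inserting the module $V$ at an extra marked point does not change $\VV$ (propagation of vacua). This takes care of curves with an unmarked component, and in particular of the case $n=0$. We need the following two results.

\begin{thm}[Griffin \cite{Gr}]\label{griffin}
Let $V$ be $C_2$-cofinite and of CFT type, with an action of $G$, and let the $M^i$ be finitely generated admissible modules.
\begin{enumerate}
\item The sheaves of coinvariants are coherent.
\item Suppose that $V$ is also rational. Let $X_0$ be a stable curve over $k$ with coordinates, and let $X_q$ be the standard family over $k[[q]]$ which smooths one chosen node by the equation $xy=q$. Then there is a $k[[q]]$-linear map
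\[ \VV(X_q)\to\VV(X_0)[[q]] \]
which is an isomorphism modulo $q$.
\end{enumerate}
\end{thm}

The second statement combines the factorization theorem and the smoothing property of \cite{Gr}. The latter applies because rational vertex algebras satisfy the strong identity condition; see the introduction of \cite{Gr}. Over $\mathbb{C}$, the corresponding results are in \cite{DGT2,DGK}.

Suppose that $V$ is rational and the $M^i$ are simple. By Corollary \ref{Gaction} and Lemma \ref{conj}, the coinvariants for different choices of coordinates are identified, compatibly with composition. So $\VV$ descends to a sheaf on $\Mbar_{g,n}$. Shifting the grading of a module tensors this sheaf by a line bundle. We can now prove our main result. The passage to the boundary follows \cite[Cor.~5.2.6]{DGK}.

\begin{thm}\label{main}
Let $k$ be an algebraically closed field of any characteristic. Let $V$ be a rational, $C_2$-cofinite vertex algebra of CFT type over $k$ with an action of $\Aut\mathcal{O}$, and let $M^1,\ldots,M^n$ be simple admissible modules. Then for $2g-2+n>0$, the sheaf of coinvariants $\VV$ is a vector bundle of finite rank on $\Mbar_{g,n}$.
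\end{thm}
\begin{proof}
The stack $\Mbar_{g,n}$ is smooth and irreducible \cite{DM,Kn}, and $\VV$ is coherent by Theorem \ref{griffin}. All admissible modules are rigid. So by Corollary \ref{smoothfree}, $\VV$ is locally free over the locus of smooth curves, of some rank $r$.

Let $U_\nu$ be the open substack of curves with at most $\nu$ nodes. Assume that $\VV$ is locally free of rank $r$ on $U_{\nu-1}$, and let $X_0$ be a $k$-point with $\nu$ nodes. By Nakayama's lemma, the map $\VV(X_q)\to\VV(X_0)[[q]]$ of Theorem \ref{griffin} is surjective. It splits because its target is free. Its kernel is then finitely generated and vanishes modulo $q$, so it is zero. Thus $\VV(X_q)$ is free of rank $\dim\VV(X_0)$.

The generic fiber of $X_q$ lies in $U_{\nu-1}$, so this rank is $r$. Hence all closed fibers of $\VV$ on the reduced stack $U_\nu$ have dimension $r$, and $\VV$ is locally free there. The theorem follows by induction on $\nu$.
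\end{proof}

\subsection{A Non-Rational Example}
Over $\mathbb{C}$, the coinvariants of a $C_2$-cofinite vertex operator algebra of CFT type are locally free over smooth curves whether or not it is rational \cite{DGT1,DGT2}. We show that this fails for $p>0$. Let
\[ N=k((s^p))\big/\big(k[[s^p]]+k((s^{p^2}))\big),\qquad \deg s^{-m}=m, \]
and let $Z=k\vac\oplus N$ be the commutative algebra in which $N^2=0$. For $f\in N$, let $Y(f,z)$ be multiplication by $f(s-z)$, expanded in powers of $z$, and let $\U(\rho)f=f\circ\rho^{-1}$. This makes $Z$ a commutative vertex algebra of CFT type with an action of $G$. Formula (\ref{huang}) reduces to the identity
\[ \rho^{-1}(s)-t=\rho_t^{-1}(s-\rho(t)). \]

For $u=s^{-p}$ we have $u_{(-pj-1)}\vac=s^{-p(j+1)}$, so $Z$ is $C_2$-cofinite. All degrees in $Z$ are divisible by $p$, and the first translation operator vanishes. Hence $Z$ is a vertex operator algebra in the sense of \cite{Gr}, with zero as its conformal vector.

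\begin{propn}\label{jump}
Let $X$ be a smooth curve $C$ over $k$ with one marked point, carrying the module $Z$. Then $\dim\VV(X)=1+a$, where $a$ is the dimension of the cokernel of Frobenius on $H^1(C,\mathcal{O}_C)$. In particular, the dimension is $1$ for an ordinary elliptic curve and $2$ for a supersingular one.
\end{propn}
\begin{proof}
The sheaf associated with the representation $k((s))/k[[s]]$ of $G$ is the sheaf of polar parts along the diagonal of $C\times C$. After tensoring with $\omega_C$, minus the residue along the diagonal maps it to $\mathcal{O}_C$. In an \'etale coordinate $x$, this map is
\[ \kappa\Big(\sum_m s^{-m}\otimes c_m\,dx\Big)=\sum_m(-1)^{m-1}\partial^{(m-1)}c_m . \]
Restrict $\kappa$ to the subsheaf where only multiples $m$ of $p$ occur. It then takes values in $p$-th powers, since $\partial\,\partial^{(m-1)}=m\,\partial^{(m)}=0$. On the line subbundle where only $m=p$ occurs, it is linear over $p$-th powers and locally onto them, since $\partial^{(p-1)}x^{p-1}=1$. So its image on sections over the affine curve $C^\circ$ is $A^p=\{b^p: b\in A\}$.

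The vacuum summand of $\mathcal{V}$ acts by zero, by the residue theorem. Every section over $C^\circ$ of the other summand lifts to a section $\sigma$ of the subsheaf above. For $c\in k((z))$, the polar part of $(-1)^{m-1}\partial^{(m-1)}c(s)$ is $\Res_z c(z)(s-z)^{-m}$. Hence $\sigma$ acts on $Z$ as multiplication by the class of $\kappa(\sigma)$ in $N$.

Thus $\VV(X)=k\oplus N/A^p$. Taking $p$-th roots identifies the second summand, semilinearly, with
\[ k((s))\big/\big(k[[s]]+A+k((s^p))\big). \]
This is the cokernel of Frobenius on $H^1(C,\mathcal{O}_C)=k((s))/(k[[s]]+A)$.
\end{proof}

\section{The Projective Stratification}\label{secstrat}
\subsection{Stratifications}
Let $S$ be a smooth variety. A \emph{stratification} on a coherent sheaf $\mathcal{E}$ on $S$ consists of an isomorphism $f'^*\mathcal{E}\simeq f^*\mathcal{E}$ for each pair of maps $f,f':\Spec R\to S$ which agree modulo a nilpotent ideal, where $R$ is finitely generated. These isomorphisms must be compatible with composition and base change.

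Equivalently, $\mathcal{E}$ is a module over the full sheaf of differential operators, including divided powers \cite[\S 2]{BO}. When $p>0$, a theorem of Katz \cite[Thm.~1.3]{Gi} says that this is the same as an infinite sequence of successive Frobenius descents of $\mathcal{E}$. In particular, the underlying connection has zero $p$-curvature.

\begin{thm}\label{strat}
Let $M^1,\ldots,M^n$ be simple and rigid, with finite-dimensional graded pieces. Let $X$ be a smooth family over $S$ whose sheaf of coinvariants $\VV$ is coherent. Then conjugation by the isomorphism $\tau_h$ of (\ref{tau}) is independent of all choices, and defines a stratification on the sheaf of algebras $\End(\VV)$.
\end{thm}

The hypotheses hold for smooth families in the situation of Theorem \ref{main}. The issue is the dependence on $h$, so we begin by studying the group of its possible choices.

\subsection{Automorphisms of an Affine Curve}
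Let $A$ be the ring of functions on a smooth connected affine curve over $k$, and put $\ft=\mathrm{Der}_k(A)$. For a finite-dimensional local $k$-algebra $(R,\m)$, let $\Gamma(R)$ be the group of $R$-algebra automorphisms of $A\otimes R$ which are the identity modulo $\m$. Since $A$ is smooth, $\Gamma$ takes surjections to surjections.

In characteristic zero, the next lemma follows from the simplicity of the Lie algebra $\ft$, and the commutator identity in its proof is of the kind used in \cite{J}. In characteristic $p$, the Lie algebra $\ft$ has proper ideals of finite codimension, so we need automorphisms of higher order.

\begin{lemma}\label{simple}
Let $\fk\subset\ft$ be a subspace of finite codimension. Suppose that for all $\xi\in\fk$, all $m\geq 1$ and all $\gamma\in\Gamma(k[s]/s^m)$, every coefficient of $\gamma\xi\gamma^{-1}\in\ft\otimes k[s]/s^m$ lies in $\fk$. Then $\fk=\ft$.
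\end{lemma}
\begin{proof}
Taking $m=2$ shows that $\fk$ is a Lie ideal. We first prove that it contains a nonzero $A$-submodule. Choose $x\in A$ with $dx\neq 0$.

Suppose $p\neq 2$. Since $\fk$ has finite codimension, there is $\xi\neq 0$ such that $\xi$ and $x\xi$ both lie in $\fk$. For every $b\in A$, the ideal $\fk$ contains
\[ [\xi,bx\xi]-[x\xi,b\xi]=2b\,\xi(x)\,\xi . \]
These elements form a nonzero $A$-submodule.

Suppose $p=2$. Let $K$ be the fraction field of $A$, and take derivatives with respect to $x$. We identify $u\,\partial\in\ft$ with $u\in K$, and write $A^4$, $K^2$, $K^4$ for the subrings of fourth powers and squares. Then $\ft$ is a finitely generated $A^4$-module of rank $4$. The operator $\partial^{(3)}$ is $K^4$-linear and nonzero, so its kernel on $\ft$ has infinite codimension over $k$. Choose $u\in\fk$ with $\partial^{(3)}u\neq 0$.

Since $A$ is finitely generated, there is a nonzero ideal $\mathfrak{b}\subset A$ such that
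\[ \gamma=1+sb\,\partial+s^2b^2\,\partial^{(2)} \]
belongs to $\Gamma(k[s]/s^3)$ for all $b\in\mathfrak{b}$. Conjugation by $\gamma$ sends $u$ to $\gamma(u)/(1+sb')$. Taking the coefficients of $s$ and $s^2$, we find that $\fk$ contains
\[ (bu)'\qquad\mbox{and}\qquad Q(b)=b^2\,\partial^{(2)}u+bb'u'+(b')^2u . \]
We have $(a^4bu)'=a^4(bu)'$ and $Q(a^2b)=a^4Q(b)$, so the additive span of these elements is an $A^4$-module. Over $K^4$, the elements $(bu)'$ span the two-dimensional space $K^2=\ker\partial$. The derivatives $Q(b)'=b^2\,\partial^{(3)}u$ also span a two-dimensional space. So our $A^4$-module has rank $4$, and it contains $c\,\ft$ for some nonzero $c\in A^4$.

In either case, the largest $A$-submodule of $\fk$ has the form $\mathfrak{a}\ft$ for a nonzero ideal $\mathfrak{a}$. Suppose that $\mathfrak{a}$ vanishes at a point $y$. Take a nonzero $a\in\mathfrak{a}$, and let $m$ be its order at $y$. Put $R=k[s]/s^{m+1}$, and choose $\gamma\in\Gamma(R)$ whose first order term is a vector field not vanishing at $y$.

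Conjugation by $\gamma$ carries $a\cdot(\ft\otimes R)$ onto $\gamma(a)\cdot(\ft\otimes R)$. By hypothesis, the latter is contained in $\fk\otimes R$. So the coefficient $a_m$ of $s^m$ in $\gamma(a)$ satisfies $a_m\ft\subset\fk$, and hence $a_m\in\mathfrak{a}$. On the other hand, the homomorphism $A\to R$ given by $b\mapsto\gamma(b)(y)$ sends a uniformizer at $y$ to a unit multiple of $s$. Therefore $a_m(y)\neq 0$, a contradiction. Thus $\mathfrak{a}=A$.
\end{proof}

\begin{propn}\label{norep}
Every family of homomorphisms $\pi:\Gamma(R)\to GL_N(R)$ which is natural in $R$ is trivial.
\end{propn}
\begin{proof}
Suppose not. Let $e\geq 1$ be the least integer such that $\pi$ is nontrivial for some $R$ with $\m^{e+1}=0$. For an ideal $J\subset\m$, let $\Gamma_J\subset\Gamma(R)$ consist of the elements which are the identity modulo $J$. These come from the subring $k+J$. So $\pi$ is trivial on $\Gamma_J$ whenever $J^e=0$.

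Now suppose $J^{e+1}=0$. Taking the linear term gives a surjective homomorphism
\[ \Gamma_J\to\ft\otimes J/J^2,\qquad h\mapsto\bar h, \]
with kernel $\Gamma_{J^2}$. As $(J^2)^e=0$, the matrix $\pi(h)$ depends only on $\bar h$. For $R=k[\epsilon]/\epsilon^{e+1}$ and $\bar h=\xi\otimes\epsilon$, minimality of $e$ gives
\[ \pi(h)=1+\epsilon^e\lambda(\xi), \]
where $\lambda$ is an additive map from $\ft$ to the $N\times N$ matrices over $k$. For general $R$ and $J$ with $J^{e+1}=0$, naturality under the maps $\epsilon\mapsto a_i\in J$ yields
\begin{equation}\label{lambda}
\pi(h)=1+\sum_i a_i^e\,\lambda(\xi_i)\qquad\mbox{if}\qquad \bar h=\sum_i\xi_i\otimes a_i .
\end{equation}
In particular $\lambda\neq 0$, and $\lambda(c\xi)=c^e\lambda(\xi)$ for $c\in k$. It follows that $c\mapsto c^e$ is additive, hence an automorphism of $k$. So $\lambda$ is semilinear, and $\fk=\ker\lambda$ is a proper subspace of finite codimension.

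We check the hypothesis of Lemma \ref{simple}. Let $\xi\in\fk$ and $\gamma\in\Gamma(k[s]/s^m)$. Lift $\gamma$ to $k[s]/s^{me}$, and write $\gamma\xi\gamma^{-1}=\sum_is^i\xi_i$. Take
\[ R=k[s,\epsilon]/(s^{me},\epsilon^{e+1}),\qquad J=(\epsilon), \]
and choose $h\in\Gamma_J$ with $\bar h=\xi\otimes\epsilon$. Then $\pi(h)=1$, so (\ref{lambda}) gives
\[ 1=\pi(\gamma h\gamma^{-1})=1+\epsilon^e\sum_i s^{ie}\lambda(\xi_i). \]
Hence $\xi_i\in\fk$ for all $i<m$. The lemma now says that $\fk=\ft$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strat}]
By Corollary \ref{smoothfree}, $\VV$ is locally free, so $\End(\VV)$ commutes with base change. By Lemma \ref{unique}, $\tau_h$ is determined by $h$ up to a unit of $R$. Thus the conjugation $\Ad\tau_h$ depends only on $h$, and it commutes with base change. For isomorphisms $h:A\to A'$ and $h'':A'\to A''$, the same lemma gives
\begin{equation}\label{cocycle}
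\Ad\tau_{h''\circ h}=\Ad\tau_h\circ\Ad\tau_{h''} .
\end{equation}
It therefore suffices to show that $\Ad\tau_h$ is the identity when the two families coincide. Independence of $h$ and compatibility with composition then both follow from (\ref{cocycle}).

By Krull's intersection theorem, we can check this modulo the powers of each maximal ideal of $R$. So assume that $R$ is local and finite-dimensional, with closed fiber $X_0$. The affine curve is then isomorphic to the constant one. By (\ref{cocycle}), we may assume that the family is $X_0\otimes R$. In that case $h\mapsto(\Ad\tau_h)^{-1}$ is a natural family of homomorphisms
\[ \Gamma(R)\to GL\big(\End(\VV(X_0))\otimes R\big). \]
It is trivial by Proposition \ref{norep}.
\end{proof}

\begin{rem}
Suppose that $V$ has a conformal vector whose modes $L_j$, $j\geq 0$, give the derivative of the action of $G$. For $\alpha=z+\epsilon z^{j+1}$ with $\epsilon^2=0$, the commutator formula shows that $\Phi_\alpha=1+\epsilon L_j$ satisfies (\ref{inter}). So the first order part of the stratification is the usual projective connection defined by the Virasoro algebra.
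\end{rem}

\end{document}
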